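\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\DeclareMathOperator{\osc}{osc}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\title[Global regularity and blow up in a model of porous flow]{Global regularity and curvature blow up in a model of confined two-phase porous flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the model of Granero-Belinch\'on, Navarro and Ortega for an interface in a porous strip. We prove that every Lipschitz datum in the stable regime has a unique global solution, which is smooth for positive times. The threshold is sharp: if the stability condition degenerates and the interface does not touch the walls, the curvature blows up in finite time. We also prove global regularity for a class of interfaces that touch the walls.
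\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Muskat problem describes the interface between two incompressible fluids that obey Darcy's law. Impervious walls change its behaviour. For example, they slow down the decay of the amplitude \cite{CGO}. To isolate this effect for a graph $y=f(x,t)$ in the strip $|y|<l$, Granero-Belinch\'on, Navarro and Ortega \cite{GNO} introduced the equation
\begin{equation}\label{model}
\pat f+a(f,\pax f)\Lambda f=0,\qquad a(z,p)=\frac1{1+p^2}-\frac1{1+l^2-z^2},
\end{equation}
where $\Lambda=\sqrt{-\pax^2}$. For $l=\infty$ the second fraction is absent, and \eqref{model} is the deep water model of C\'ordoba, Gancedo and Orive \cite{CGaO}. The \emph{stable regime} is $a>0$, that is,
\begin{equation}\label{stable}
f^2+(\pax f)^2<l^2 .
\end{equation}

Theorem 1 of \cite{GNO} gives local well-posedness in $H^3$ under \eqref{stable}, with a continuation criterion in $W^{2+\epsilon,\infty}$. Theorems 3 and 5 there give global solutions for periodic, odd data that are small in $H^3$ or $H^2$. For data that touch a wall, \cite{GNO} contains a local existence theorem for analytic data and simulations in which the curvature becomes large. For $l=\infty$ it constructs global weak solutions of the equation for the slope. Two of the questions left open there are an existence theory for data in $H^{1.5}\cap W^{1,\infty}$, and whether the curvature can blow up in finite time.

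We know of no later large data regularity result for \eqref{model}. For the deep water Muskat equation itself, global regularity is known for small slopes \cite{CGSV} and for slopes less than one \cite{Cam}. A general Schauder approach to quasilinear nonlocal equations in critical spaces is developed in \cite{CHN}. On the half-plane, Zlato\v s \cite{Z} proved that Muskat interfaces of small slope that touch the bottom become singular in finite time.

In this paper we show that \eqref{stable} alone implies global regularity, and we answer the two questions above.

\subsection{Notation and functional framework}
The domain $\Omega$ is $\RR$ or $\TT=\RR/2\pi\mathbb Z$. Functions on $\TT$ are viewed as periodic functions on $\RR$, so that in both cases
$$
\Lambda\phi(x)=\frac1\pi\text{P.V.}\int_\RR\frac{\phi(x)-\phi(y)}{(x-y)^2}dy=H\phi_x(x),
$$
with $H$ the Hilbert transform. We put $I(x,s)=(x-s,x+s)$. The norms of $C^k$ and $C^{k+\gamma}$ include the supremum norm. We write
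$$
a(z,p)=b(z)-\frac{p^2}{1+p^2},\qquad b(z)=\frac{l^2-z^2}{1+l^2-z^2},
$$
with $b=1$ if $l=\infty$. For $|z|\le\min\{M,l\}$, each derivative of $a$ has a bound that depends on $M$ but not on $l$.

\begin{defi}\label{def}
A solution on $[0,T)$ is a function
$$
f\in C([0,T),L^\infty(\RR))\cap L^\infty_{loc}((0,T),C^2(\RR))
$$
which, for $t>0$, is continuously differentiable in $(x,t)$ and satisfies $|f|\le l$, $a(f,f_x)\ge0$ and \eqref{model}.
\end{defi}

\subsection{Statement of the results in the stable regime}
The main result assumes no smallness, symmetry or decay.

\begin{teo}\label{teo1}
Let $0<l\le\infty$ and $f_0\in W^{1,\infty}(\RR)$. Assume that $M=\|f_0\|_{L^\infty}<l$ and $a(f_0,f_0')\ge\epsilon>0$ almost everywhere. Then \eqref{model} has a unique global solution with datum $f_0$. It is smooth for $t>0$, and
\begin{gather*}
|f|\le M,\qquad a(f,f_x)\ge\epsilon,\qquad \|\Lambda f(t)\|_{L^\infty}\le C(M,\epsilon)(1+t^{-1/2}),\\
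\sup_{t\ge\tau}\|f(t)\|_{C^k}\le C(M,\epsilon,k,\tau)\qquad\text{for all }k\ge0,\ \tau>0.
\end{gather*}
Moreover:
\begin{itemize}
\item If $l<\infty$ and $f_0\in H^3(\Omega)$, then $f\in C([0,T],H^3)\cap L^2([0,T],H^{3.5})$ for every $T<\infty$.
\item If $f_0$ is $2\pi$-periodic, there is a constant $f_\infty$ with $b(f_\infty)\ge\epsilon$ such that $\|f(t)-f_\infty\|_{C^k}\le C(k,f_0,l)e^{-b(f_\infty)t}$ for $t\ge1$.
\end{itemize}
\end{teo}

For $l<\infty$ the hypothesis says that $\|f_0^2+(f_0')^2\|_{L^\infty}<l^2$. In particular it covers the stable data in $H^{1.5}\cap W^{1,\infty}$, although we do not study the propagation of the $H^{1.5}$ norm. For $l=\infty$ it holds for \emph{every} bounded Lipschitz function. For odd periodic data $f_\infty=0$, and we obtain the rate $l^2/(1+l^2)$ that \cite{GNO} found for small data.

\subsection{Statement of the results in the degenerate regime}
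Now let $l<\infty$ and allow equality in \eqref{stable}. The local theory survives, and the curvature alone controls the lifespan.

\begin{prop}\label{prop1}
Let $f_0\in H^3(\Omega)$ satisfy $f_0^2+(f_0')^2\le l^2$. There exist $T^*\in(0,\infty]$ and a unique solution on $[0,T^*)$ such that $f\in L^\infty_{loc}([0,T^*),H^3)$ and, if $T^*<\infty$,
\begin{equation}\label{blow}
\limsup_{t\to T^*}\|\pax^2f(t)\|_{L^\infty}=\infty .
\end{equation}
\end{prop}

The diffusion can vanish because the interface touches a wall, or because it is too steep. The two cases have opposite outcomes.

\begin{teo}\label{teo2}
Let $f_0\in H^3(\Omega)$ satisfy $\|f_0\|_{L^\infty}=l$ and
\begin{equation}\label{kappa}
(f_0')^2\le\kappa\,(l^2-f_0^2)\qquad\text{for some }0\le\kappa<1.
\end{equation}
Then $T^*=\infty$, and the contact set $\{x:|f(x,t)|=l\}$ does not depend on $t$.
\end{teo}

\begin{teo}\label{teo3}
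Let $f_0\in H^3(\Omega)$ satisfy $\|f_0\|_{L^\infty}<l$ and $\max(f_0^2+(f_0')^2)=l^2$. Then $T^*<\infty$. Thus \eqref{blow} holds, while $|\pax f|\le l$.
\end{teo}

The data $\alpha\cos x+l-\alpha$ with $0<\alpha<l$ satisfy \eqref{kappa} with $\kappa=\alpha/l$. They include those simulated in \cite[Section 7.2]{GNO}, so the large curvature seen there is not a finite time singularity. On the other hand, for an integer $n\ge2$, the datum $\alpha\sin(nx)$ has a global smooth solution if $0\le\alpha<l/n$ and blows up if $\alpha=l/n$.

Theorems \ref{teo1} and \ref{teo3} parallel the dichotomy found by Castro and C\'ordoba \cite{CaCo} for $\rho_t+(\rho H\rho)_x=0$, between positive data and data with a zero.

\begin{remark}
We do not classify the data that touch a wall and violate \eqref{kappa}. They include the steady state $l\cos x$. All our results concern the model \eqref{model}. Indeed, Theorem \ref{teo2} shows that under \eqref{kappa} the model has no analogue of the wall singularities of \cite{Z}.
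\end{remark}

\subsection{Plan of the paper}
Section \ref{secqual} contains the two main estimates. First, the superlevel sets of $a$ are convex, and this gives a minimum principle for $a(f,f_x)$. Second, the equation for $f_t$ gives a bound for $\|\Lambda f\|_{L^\infty}$, which the Lipschitz norm does not control. The slope then solves a drift-diffusion equation with bounded drift, and we can follow the scheme used by Silvestre \cite{S} for critical Hamilton--Jacobi equations. This is done in Section \ref{secwp}, where we prove Theorem \ref{teo1} and Proposition \ref{prop1}. Theorems \ref{teo2} and \ref{teo3} are proved in Sections \ref{secwall} and \ref{secblow}. The linear estimates are in the Appendix.

\section{Qualitative theory}\label{secqual}
We use the following result, which is \cite[Theorem 1]{GNO} together with the energy estimate that proves it. If $l<\infty$ and $f_0\in H^3(\Omega)$ satisfies \eqref{stable}, there is a solution in $C([0,T],H^3)\cap L^2([0,T],H^{3.5})$ satisfying \eqref{stable}. The time $T$ is bounded below in terms of $l$, $\|f_0\|_{H^3}$ and $\min a(f_0,f_0')$. We call these solutions \emph{regular}.

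Throughout the paper,
\begin{gather*}
g=f_x,\quad h=f_{xx},\quad v=f_{xxx},\quad w=\Lambda f,\\
A=a(f,g),\quad B=a_p(f,g)w,\quad \beta=b(f),\quad q=l^2-f^2 .
\end{gather*}
Note that $0\le A\le\beta\le\min\{1,q\}$ and $|a_p|\le2|g|$. Differentiating \eqref{model}, we get
\begin{gather}
\phi_t+A\Lambda\phi+B\phi_x=-b'(f)w\phi\qquad\text{for }\phi=g\text{ and }\phi=f_t,\label{lin}\\
A_t+BA_x=-A\,(a_z\Lambda f+a_p\Lambda g).\label{eqA}
\end{gather}
These equations hold classically, since $H^3\subset C^{2+1/2}$. By Lemma \ref{lemmax}, $\|f(t)\|_{L^\infty}$ is nonincreasing. We also recall the identity behind the inequality of C\'ordoba and C\'ordoba \cite{CC}:
\begin{equation}\label{CC}
2\phi\Lambda\phi=\Lambda(\phi^2)+D[\phi],\qquad D[\phi](x)=\frac1\pi\int_\RR\frac{(\phi(x)-\phi(y))^2}{(x-y)^2}dy\ge0 .
\end{equation}

If $\Phi$ is $C^1$, $\Phi_t$ is bounded and $\max_x\Phi(x,t)$ is attained, then this maximum is Lipschitz in $t$. For almost every $t$ its derivative equals $\Phi_t$ at any maximum point. Differential inequalities for extrema are meant in this sense. On the line, the extrema that we use are attained because $f$, $g$ and $w$ vanish at infinity.

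\subsection{A minimum principle for the stability condition}
The first lemma is a nonlocal instance of the method of convex invariant regions \cite{CCS}.

\begin{lem}\label{lemA}
For $m\ge0$, the set $K_m=\{(z,p):|z|\le l,\ a(z,p)\ge m\}$ is convex. For a regular solution, $\min_xA(x,t)$ is nondecreasing.
\end{lem}
\begin{proof}
The inequality $a\ge m$ is equivalent to $1+p^2\le\varphi(1+l^2-z^2)$, with $\varphi(s)=s/(1+ms)$. Since $\varphi$ is increasing and concave, the right side is concave in $z$. So $K_m$ is convex.

Let $x$ be a minimum point of $A(\cdot,t)$, let $m=A(x,t)$ and let $V=(f,g)$. For every $y$, the segment from $V(x)$ to $V(y)$ lies in $K_m$. Hence $\nabla a(V(x))\cdot(V(y)-V(x))\ge0$. Integrating against $(x-y)^{-2}$, we find $a_z\Lambda f+a_p\Lambda g\le0$ at $x$. Since $A_x=0$ there, \eqref{eqA} gives $A_t\ge0$.
\end{proof}

\subsection{A pointwise bound for $\Lambda f$}
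The next estimate is weighted so that it remains useful near the walls. Step 2 is a nonlinear lower bound in the spirit of Constantin and Vicol \cite{CV}.

\begin{lem}\label{lemw}
Let $f$ be a regular solution with $|f|\le M$ and $A\ge\delta\beta$ on $[0,T]$, where $\delta>0$. Then
$$
\|w(t)\|_{L^\infty}\le C(M,\delta)\left(1+\min\{t^{-1/2},\|\Lambda f_0\|_{L^\infty}\}\right),\qquad 0<t\le T .
$$
\end{lem}
\begin{proof}
All constants depend only on $M$ and $\delta$. The hypothesis reads $g^2/(1+g^2)\le(1-\delta)\beta$. Thus $1+g^2\le1/\delta$ and
\begin{equation}\label{gbeta}
g^2\le\beta/\delta,\qquad |\pax\sqrt\beta|\le L:=1+M/\sqrt\delta .
\end{equation}
Put $U=f_t/\beta=-Aw/\beta$ and $N(t)=\|U(t)\|_{L^\infty}$. Then $\delta|w|\le|U|\le|w|$.

\textbf{Step 1: The equation at a maximum.} We have $\beta_t=b'(f)\beta U$ and $|B\beta_x|\le Cg^2|w|\le C\beta|U|$. So \eqref{lin}, with $\phi=\beta U$, gives
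$$
\Big|U_t+BU_x+\frac A\beta\Lambda(\beta U)\Big|\le CU^2 .
$$
Let $x$ be a maximum point of $|U|$. By the symmetry $f\mapsto-f$ we may assume $U(x)=N$. Then
$$
\Lambda(\beta U)(x)=N\Lambda\beta(x)+\mathcal I,\qquad
\mathcal I=\frac1\pi\int_\RR\frac{\beta(y)(N-U(y))}{(x-y)^2}dy .
$$
Taylor's formula and $|f(x)-f(y)|\le C\min\{1,|x-y|\}$ give $|\Lambda\beta-b'(f)w|\le C$. Therefore
\begin{equation}\label{eqN}
N'\le CN(1+N)-\delta\mathcal I .
\end{equation}

\textbf{Step 2: A lower bound for $\mathcal I$.} Let $\rho=\sqrt{\beta(x)}\in(0,1]$ and $s=\rho/(2L)$. By \eqref{gbeta}, $\beta\ge\rho^2/4$ on $I(x,s)$, and $|g(y)|\le C(\rho+|x-y|)$ for all $y$. Split $w=w_1+w_2$ with $w_1=H(g\mathbf 1_{I(x,2s)})$. Then $\|w_1\|^2_{L^2(\RR)}\le C\rho^3$. For $x'\in I(x,s)$,
$$
|w_2(x')|=\frac1\pi\left|\int_{|y-x|>2s}\frac{g(y)}{x'-y}dy\right|\le C_1 .
$$
Indeed, the integrand is bounded for $2s<|y-x|<2$. For $|y-x|>2$ we integrate by parts and use $|f|\le M$.

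Let $N\ge4C_1$. At points of $I(x,s)$ where $U>N/2$ we have $|w_1|>N/4$. By Chebyshev's inequality, these points have measure at most $m=C_2\rho^3/N^2$. If also $N^2\ge2LC_2$, then $m\le s$, and $U\le N/2$ on at least half of $I(x,m)$. Hence
$$
\mathcal I\ge\frac1\pi\cdot\frac{\rho^2}4\cdot\frac N2\cdot\frac m{m^2}=\frac{N^3}{8\pi C_2\rho}\ge\frac{N^3}{8\pi C_2}.
$$

By \eqref{eqN}, there are $N_0,c>0$ such that $N'\le-cN^3$ whenever $N\ge N_0$. Thus $N(t)\le\max\{N_0,\min\{N(0),(2ct)^{-1/2}\}\}$.
\end{proof}

\section{Well-posedness}\label{secwp}
\subsection{Stability, smoothing and energy estimates}

\begin{lem}\label{lemcomp}
Two solutions $f_1,f_2$ bounded by $M$ satisfy
$$
\|(f_1-f_2)(t)\|_{L^\infty}\le\|(f_1-f_2)(0)\|_{L^\infty}\exp\left(2M\int_0^t\|\Lambda f_2(s)\|_{L^\infty}ds\right)
$$
whenever the integral is finite.
\end{lem}
\begin{proof}
The difference $\phi=f_1-f_2$ solves
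$$
\phi_t+a(f_1,\pax f_1)\Lambda\phi+\tilde B\phi_x=-(b(f_1)-b(f_2))\Lambda f_2,
$$
with $|\tilde B|\le|\Lambda f_2|$. Also $|b'|\le2M$. Apply Lemma \ref{lemmax} and Gronwall's inequality on $[\tau,t]$, and let $\tau\to0$.
\end{proof}

\begin{lem}\label{lemreg}
Put $Q_R=I(x_0,R)\times(t_0-R,t_0]$. Let $f$ be a regular solution with $|f|,|g|,|w|\le M$ on $\RR\times[t_0-2R,t_0]$ and $A\ge\epsilon>0$ on $Q_{2R}$. Then $|\pax^kf|\le C(k,M,\epsilon,R)$ on $Q_{R/2}$ for every $k$.
\end{lem}
\begin{proof}
By \eqref{lin} and Lemma \ref{lemSS} (rescaled), $g$ is bounded in $C^\gamma(Q_R)$ for some $\gamma\in(0,1/2]$. It suffices to show that a bound for $g$ in $L^\infty_tC_x^{k+\gamma}$ on $Q_\varrho$, with $\varrho\le R$, implies a bound in $L^\infty_tC_x^{k+1+\gamma}$ on $Q_{\varrho'}$ for $\varrho'<\varrho$.

Let $\chi(x,t)$ be a cutoff that equals $1$ on $Q_{\varrho'}$ and vanishes outside $Q_{(\varrho+\varrho')/2}$ for $t\le t_0$. Let $\zeta\in C_c^\infty(I(x_0,\varrho))$, $0\le\zeta\le1$, equal $1$ near the spatial support of $\chi$. Put $\tilde A=\zeta A+1-\zeta\ge\epsilon$ and $\tilde B=\zeta B$. The function $\phi=\chi g$ vanishes at time $t_0-\varrho$ and solves, on the whole line,
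$$
\phi_t+\tilde A\Lambda\phi+\tilde B\phi_x=-\chi b'(f)wg+(\chi_t+\tilde B\chi_x)g+\tilde A[\Lambda,\chi]g .
$$
Since $f$ is bounded on $\RR$ and in $C^{k+1+\gamma}(I(x_0,\varrho))$, $w$ is bounded in $C^{k+\gamma}$ near the support of $\zeta$. Moreover,
\begin{multline*}
[\Lambda,\chi]g=\chi_xH(\zeta g)-\chi\Lambda((1-\zeta)g)\\
+\int_\RR\frac{\chi(x)-\chi(y)-\chi_x(x)(x-y)}{\pi(x-y)^2}\,\zeta(y)g(y)\,dy,
\end{multline*}
and the last two terms have bounded derivatives of all orders. So the coefficients and the right side are bounded in $C^{k+\gamma}(\RR)$, and Lemma \ref{lemSch} applies.
\end{proof}

Three derivatives of \eqref{model} give
\begin{equation}\label{eqv}
v_t+A\Lambda v+Bv_x=\mathcal R:=-3A_xw_{xx}-3A_{xx}w_x-(A_{xxx}-a_pv_x)w,
\end{equation}
where
\begin{equation}\label{derA}
\begin{gathered}
A_x=b'g+a_ph,\qquad A_{xx}=b''g^2+b'h+a_{pp}h^2+a_pv,\\
A_{xxx}-a_pv_x=b'''g^3+3b''gh+b'v+a_{ppp}h^3+3a_{pp}hv .
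\end{gathered}
\end{equation}
The next estimate uses no lower bound on $A$ other than $A\ge0$.

\begin{lem}\label{lemH3}
A regular solution satisfies, at almost every time at which $\|f(t)\|_{W^{2,\infty}}\le K$,
$$
\frac d{dt}\|f\|_{H^3}^2\le C(K)\|f\|_{H^3}^2\log(e+\|f\|_{H^3}).
$$
\end{lem}
\begin{proof}
We may test \eqref{eqv} with $v$, because $v\in L^2_tH^{1/2}_x$ and $v_t\in L^2_tH^{-1/2}_x$. By \eqref{CC} and density, $2\int Av\Lambda v\ge\int v^2\Lambda A$. Hence
$$
\frac d{dt}\|v\|_{L^2}^2\le(\|\Lambda A\|_{L^\infty}+\|B_x\|_{L^\infty})\|v\|_{L^2}^2+2\|\mathcal R\|_{L^2}\|v\|_{L^2}.
$$
We have $|w|,|A_x|\le C(K)$ and $|B_x|\le C(K)(1+|w_x|)$. By \eqref{derA}, the $L^2$ norms of $A_{xx}$ and $A_{xxx}-a_pv_x$ are at most $C(K)\|f\|_{H^3}$. Splitting the integral for $\Lambda\phi$ at the distances $(e+\|\phi''\|_{L^2})^{-2}$ and $1$, we get
$$
\|\Lambda\phi\|_{L^\infty}\le C+C\|\phi\|_{W^{1,\infty}}\log(e+\|\phi''\|_{L^2}).
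$$
Apply this to $\phi=A$ and to $\phi=g$, noting that $\Lambda g=w_x$. Finally, add $\frac d{dt}\|f\|_{L^2}^2\le2\|f\|_{L^2}\|g\|_{L^2}$.
\end{proof}

\subsection{Global existence in the stable regime}
\begin{proof}[Proof of Theorem \ref{teo1}]
\textbf{Step 1: Data in $H^3$, with $l<\infty$.} By Lemma \ref{lemA}, the regular solution has $A\ge\epsilon$. So it can be continued as long as its $H^3$ norm is bounded. Also $|f|\le M$, $g^2\le1/\epsilon$ and $A\ge\epsilon\beta$. Lemmas \ref{lemw} and \ref{lemreg} give the stated bounds for $\Lambda f$ and $\|f\|_{C^k}$ on the interval of existence, with constants independent of $l$. By Lemma \ref{lemH3}, the $H^3$ norm stays bounded on bounded time intervals. Hence regular solutions are global.

\textbf{Step 2: Lipschitz data.} Let $f_0^n=\chi(x/n)\,(\rho_{1/n}*f_0)$. Here $\rho_{1/n}\ge0$ is a mollifier and $\chi\in C_c^\infty(\RR)$, $0\le\chi\le1$, equals $1$ near the origin. The set $K_\epsilon$ is convex and contains the origin, and $a$ is Lipschitz in $p$. Therefore $|f_0^n|\le M$ and $a(f_0^n,\pax f_0^n)\ge\epsilon-O(1/n)$. If $l=\infty$, we use the depth $M+n$ for $f^n_0$, and the same inequality holds.

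For large $n$, Step 1 gives global solutions $f^n$ with uniform bounds. In particular $|\pat f^n|\le C(1+t^{-1/2})$. A subsequence converges locally uniformly, together with all its $x$-derivatives for $t>0$. Since $|f^n|\le M$, we can pass to the limit in $\Lambda f^n$. The limit is a solution with the stated bounds, and the equation gives smoothness in $t$. As $t^{-1/2}$ is integrable at $0$, Lemma \ref{lemcomp} with $f_2=f$ gives uniqueness.

\textbf{Step 3: Decay.} If $f_0$ is periodic, so is $f$, by uniqueness. Suppose that $A\ge\lambda>0$ for large times. For these times
\begin{equation}\label{H12}
\frac d{dt}\|f\|_{\dot H^{1/2}}^2=-2\int_\TT Aw^2dx\le-2\lambda\|f\|_{\dot H^{1/2}}^2 .
\end{equation}
By interpolation with the uniform $C^k$ bounds, $g$ and $f_t$ are $O(e^{-\lambda't})$ in every $C^k$, for every $\lambda'<\lambda$. The choice $\lambda=\epsilon$ shows that $f$ tends to a constant $f_\infty$, and that $A\to b_\infty:=b(f_\infty)\ge\epsilon$ uniformly. We may therefore take $\lambda'=2b_\infty/3$. Then, in every $H^k$,
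$$
g_t+b_\infty\Lambda g=\pax((b_\infty-A)w)=O(e^{-4b_\infty t/3}).
$$
Both $g$ and the right side have zero mean, so Duhamel's formula gives $\|g\|_{H^k}\le Ce^{-b_\infty t}$. Integrating $f_t=-Aw$ from $t$ to $\infty$ finishes the proof.
\end{proof}

\subsection{Local existence in the degenerate regime}
\begin{proof}[Proof of Proposition \ref{prop1}]
Let $f^n$ be the global regular solution with datum $(1-1/n)f_0$, and define
\begin{equation}\label{Tstar}
T^*=\sup\Big\{T:\ \sup_n\|f^n\|_{L^\infty([0,T],H^3)}<\infty\Big\}.
\end{equation}
By Lemma \ref{lemH3} and the Sobolev embedding, an $H^3$ norm that is at most $R$ at some time stays below $R+1$ for a further time $\tau(R)>0$. Thus $T^*>0$.

For $T<T^*$, Lemma \ref{lemcomp} shows that $f^n$ is a Cauchy sequence in $C([0,T],L^\infty)$. By interpolation it converges in $C([0,T],C^{2+1/4})$. The limit $f$ is a solution, lies in $L^\infty([0,T],H^3)$ and satisfies \eqref{eqA} classically. It is unique by Lemma \ref{lemcomp}.

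Suppose that $T^*<\infty$ and \eqref{blow} fails, so that $\|f\|_{W^{2,\infty}}\le K$ on $[0,T^*)$. Given $T<T^*$, we have $\|f^n\|_{W^{2,\infty}}\le K+1$ on $[0,T]$ for large $n$. By Lemma \ref{lemH3}, $\|f^n(T)\|_{H^3}\le R$ for these $n$, with $R$ independent of $T$. The remaining $f^n$ are finitely many global regular solutions. Choosing $T>T^*-\tau(R)$ contradicts \eqref{Tstar}.
\end{proof}

\section{Reaching the boundary}\label{secwall}
Lemma \ref{lemA} gives no positive lower bound for an interface that touches a wall. The following estimate replaces it.

\begin{lem}\label{lemk}
For a regular solution, $k(t)=\max_xg^2/q<1$ satisfies
$$
1-k(t)\ge(1-k(0))e^{-C(l)t}.
$$
\end{lem}
\begin{proof}
We show that $k'\le C(l)(1-k)$, and we may assume $k>0$. At a maximum point $x$ we have $g^2=kq>0$ and $h=-kf$. Also $g^2+kf^2$ attains its maximum $kl^2$ at $x$. By \eqref{CC}, at this point,
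$$
qk'=2gg_t+2kff_t=-A(2g\Lambda g+2kf\Lambda f)-2gwA_x\le-AD[g]+2|gwA_x| .
$$
At the same point,
$$
A=\frac{(1-k)q}{(1+kq)(1+q)},\qquad A_x=2fg\left(\frac k{(1+kq)^2}-\frac1{(1+q)^2}\right).
$$
The map $k\mapsto k/(1+kq)^2$ is $1$-Lipschitz on $[0,1]$, so $|A_x|\le2l(1-k)|g|$. Hence
$$
k'\le(1-k)\left(4l|w|-\frac{D[g]}{(1+l^2)^2}\right).
$$
In the integral for $w=Hg$, subtract $g(x)$ and use the Cauchy--Schwarz inequality on $I(x,1)$, and integrate by parts outside. This gives $|w|\le C(\sqrt{D[g]}+l)$. So the last bracket is at most $C(l)$.
\end{proof}

Within distance $r$ of a contact point, the drift $B$ is $O(r)$ and the diffusion $A$ is $O(r^2)$. The next lemma deduces that regularity persists there for a time that does not depend on $r$.

\begin{lem}\label{lemcone}
Given $l$ and $W$, there is $S\ge1$ with the following property. Let $f$ be a regular solution, $0<t_0<t_1\le t_0+1/(2S)$ and $0<r\le1$. Assume that $\|w(t)\|_{L^\infty}\le W$ and $q(x_0,t)\le r^2$ for $t\in[t_0,t_1]$, and that
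$$
r\int_{I(x_0,r)}v(y,t_0)^2dy\le\frac12 .
$$
Then $|h|\le C(l)$ on $I(x_0,r/8)\times[t_0,t_1]$.
\end{lem}
\begin{proof}
The solution is smooth for $t>0$ by Theorem \ref{teo1}. Since $g^2\le q$, the function $\sqrt q$ is $l$-Lipschitz. So on $I(x_0,r)$,
\begin{equation}\label{small}
|g|\le(1+l)r,\qquad |a_p|+|B|\le Cr,\qquad 0\le A\le Cr^2 .
\end{equation}
Here and below, $C$ depends only on $l$ and $W$.

\textbf{Step 1: A local energy estimate.} Let $I(x,2s)\subset I(x_0,r)$, so that $s\le r$. Let $0\le\chi\le1$ be a cutoff at scale $s$, equal to $1$ on $I(x,s)$ and supported in $J=I(x,3s/2)$. We claim that, at any time in $[t_0,t_1]$,
\begin{equation}\label{loc}
\int_{I(x,2s)}v^2\le32r^2s^{-3}\quad\Longrightarrow\quad\frac d{dt}\int\chi^2v^2\le C_0r^3s^{-4},
\end{equation}
with $C_0=C_0(l,W)\ge1$.

The assumption in \eqref{loc} and \eqref{small} give $|h|\le Cr/s$ on $I(x,2s)$. By \eqref{derA} and $s\le r\le1$, on this interval
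$$
|A_x|\le Cr^2s^{-1},\quad\|A_{xx}\|_{L^2}\le Cr^2s^{-3/2},\quad\|A_{xxx}-a_pv_x\|_{L^2}\le Cr^2s^{-5/2}.
$$
Write $g=g_1+g_2$ with $g_1=\zeta g$, where $\zeta$ is a cutoff at scale $s$, equal to $1$ on $I(x,7s/4)$ and supported in $I(x,2s)$. Then $\|\pax^jg_1\|_{L^2(\RR)}\le Crs^{1/2-j}$ for $j\le2$. Since $|g_2|\le l$, we have $|\pax^j\Lambda g_2|\le Cs^{-1-j}$ on $J$. Using $\|\Lambda\phi\|_{L^\infty}^2\le C\|\phi'\|_{L^2}\|\phi''\|_{L^2}$ for $\phi=g_1$ and $\phi=\chi^2A$, we obtain
$$
\|w_x\|_{L^\infty(J)}\le Cs^{-1},\quad\|w_{xx}\|_{L^2(J)}\le Cs^{-3/2},\quad\|\Lambda(\chi^2A)\|_{L^\infty(\RR)}\le Cr^2s^{-1}.
$$
In particular $|\pax(\chi^2B)|\le Cr/s$.

Put $v_1=\pax^2g_1$, which equals $v$ on $J$. On $J$, equation \eqref{eqv} becomes
$$
v_t+A\Lambda v_1+Bv_x=\mathcal R-A\,\pax^2\Lambda g_2 .
$$
By the bounds above, the right side has $L^2(J)$ norm at most $Cr^2s^{-5/2}$. Multiply by $2\chi^2v$, integrate and use \eqref{CC}:
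$$
\frac d{dt}\int\chi^2v^2\le\int_\RR\big(|\Lambda(\chi^2A)|+|\pax(\chi^2B)|\big)v_1^2+Cr^2s^{-5/2}\|v_1\|_{L^2}\le C_0r^3s^{-4}.
$$

\textbf{Step 2: A shrinking cone.} Take $S=16C_0$, and define
\begin{gather*}
s(x,t)=\frac14\big(r-|x-x_0|-Sr(t-t_0)\big)_+,\\
\mathcal E(x,t)=s(x,t)^3\int_{I(x,s(x,t))}v(y,t)^2dy .
\end{gather*}
The function $\mathcal E$ is continuous, has compact support in $x$, and is at most $r^2/2$ at time $t_0$. We claim that $\mathcal E<r^2$ up to time $t_1$.

Otherwise, let $t_2$ be the first time at which $\mathcal E(x,t_2)=r^2$ for some $x$, and put $s=s(x,t_2)$. For $t\le t_2$ and $y\in I(x,2s)$ we have $s(y,t)\ge s/2$, and so $\int_{I(y,s/2)}v^2\le8r^2s^{-3}$. Four such intervals cover $I(x,2s)$ up to a finite set. Thus \eqref{loc} applies on $[t_0,t_2]$.

Let $t_3=\max\{t_0,t_2-4s/(Sr)\}$. At time $t_3$ we have $s^3\int\chi^2v^2\le r^2/2$. If $t_3=t_0$, this follows from the hypothesis. If $t_3>t_0$, it follows from $s(x,t_3)=2s$ and $\mathcal E(x,t_3)\le r^2$. Integrating \eqref{loc} from $t_3$ to $t_2$, we reach the contradiction
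$$
r^2=\mathcal E(x,t_2)\le\frac{r^2}2+\frac{C_0r^3}s\cdot\frac{4s}{Sr}=\frac34r^2 .
$$

Since $s(x_0,t)\ge r/8$, the claim gives $\int_{I(x_0,r/8)}v^2\le8^3/r$. Together with $|g|\le(1+l)r$, this bounds $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Let $f^n$ be as in \eqref{Tstar}, let $Z=\{|f_0|=l\}$, and fix $T<\infty$.

\textbf{Step 1: Uniform bounds.} The data $(1-1/n)f_0$ satisfy \eqref{kappa}. Regular solutions satisfy $A\ge(1-k)\beta/(1+l^2)$. So Lemmas \ref{lemk} and \ref{lemw} give $\delta>0$ and $W$, independent of $n$, such that $A^n\ge\delta\beta^n$ and $|w^n|\le W$ on $[0,T]$. Then $|\pat\beta^n|\le2lW\beta^n$, and
\begin{equation}\label{contact}
e^{-2lWT}\beta^n(x,0)\le\beta^n(x,t)\le e^{2lWT}\beta^n(x,0),\qquad 0\le t\le T.
\end{equation}
Letting $n\to\infty$ shows that the contact set is $Z$ for all $t<T^*$.

\textbf{Step 2: Continuation.} Suppose that $T^*<\infty$. Take $T=T^*+1$, and take $S$ from Lemma \ref{lemcone}. Choose $t_0\in(0,T^*)$ with $t_1:=t_0+1/(2S)>T^*$. Then choose $r\in(0,1]$ with $r\sup_n\|f^n(t_0)\|_{H^3}^2\le1/2$.

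By \eqref{contact}, $q^n\le r^2$ on $Z\times[0,T]$ for large $n$. Lemma \ref{lemcone} then bounds $\pax^2f^n$ on $[t_0,t_1]$ where $\mathrm{dist}(x,Z)<r/8$. Where $\mathrm{dist}(x,Z)\ge r/16$, we have $\beta^n(x,0)\ge b(f_0(x))\ge c>0$. By \eqref{contact}, $A^n$ has a positive lower bound there, independent of $n$. So Lemma \ref{lemreg} bounds $\pax^2f^n$ on $[t_0,t_1]$ where $\mathrm{dist}(x,Z)\ge r/8$.

By Lemma \ref{lemH3}, the $f^n$ are uniformly bounded in $H^3$ up to time $t_1>T^*$. This contradicts \eqref{Tstar}.
\end{proof}

\section{Finite time singularities}\label{secblow}
As in \cite{Z}, we show that a degeneracy which smooth solutions preserve is incompatible with their relaxation. To quantify the relaxation we use the modulus of continuity method of Kiselev, Nazarov and Volberg \cite{KNV}, with a time dependent modulus as in Kiselev \cite{K}.

\begin{proof}[Proof of Theorem \ref{teo3}]
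Suppose that $T^*=\infty$. Let $M=\|f_0\|_{L^\infty}<l$ and $\theta=\arcsin(f/l)$. Then $|\theta_x|\le1$, with equality exactly where $A=0$.

\textbf{Step 1: The degeneracy persists.} The drift $B$ is Lipschitz in $x$. By \eqref{eqA}, $A$ vanishes along the trajectory of $B$ that starts at a zero of $A(\cdot,0)$. So at every time there is a point with $|\theta_x|=1$.

\textbf{Step 2: The oscillation tends to zero.} At an extremum of $f$ we have $A\ge b(M)>0$. On $\TT$, let $\bar f$ be the mean of $f$. Then $\Lambda f\ge c(\max f-\bar f)$ at a maximum and $\Lambda f\le-c(\bar f-\min f)$ at a minimum. Hence $\osc f=\sup f-\inf f$ decays exponentially.

On $\RR$, the equality in \eqref{H12} still holds, and $f_t^2\le Aw^2$. So $f_t\in L^2(\RR\times(0,\infty))$, and $\|f(t)\|_{L^2}^2\le C(1+t)$. Let $N=\|f(t)\|_{L^\infty}$, and assume by symmetry that $f(x,t)=N$. The set $\{f>N/2\}$ has measure at most $m=4\|f\|_{L^2}^2/N^2$. Integrating over $I(x,m)$, we get $\Lambda f(x)\ge N/(2\pi m)$. Thus $N'\le-cN^3/(1+t)$, and $N\to0$.

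Let $\eta\in(0,1)$ be a small number, to be fixed in terms of $l$ and $M$. After a shift in time, $\osc\theta(t)\le\eta$ for all $t\ge0$. From now on, constants depend only on $l$ and $M$.

\textbf{Step 3: The equation for $\theta$.} Put $P(\alpha,\sigma)=\sin\alpha+\sigma\cos\alpha-\sin(\alpha+\sigma)$. Equation \eqref{model} becomes
\begin{equation}\label{eqtheta}
\theta_t=-(1-\theta_x^2)\,\nu(\theta,\theta_x)\,(\Lambda\theta+E),
\end{equation}
where
\begin{gather*}
\nu(\theta,p)=\frac{l^2\cos^2\theta}{(1+l^2p^2\cos^2\theta)(1+l^2\cos^2\theta)}\ge\nu_0:=\frac{l^2-M^2}{(1+l^2)^2},\\
E(x)=\frac1{\pi\cos\theta(x)}\int_\RR P\big(\theta(x),\theta(x+s)-\theta(x)\big)\frac{ds}{s^2}.
\end{gather*}
We have $|P|,|P_\alpha|\le\sigma^2/2$ and $|P_\sigma|\le|\sigma|$. The increment $\theta(x+s)-\theta(x)$ has size at most $\min\{|s|,\eta\}\le\sqrt{|s|\eta}$. It changes by at most $2\min\{|s|,\xi\}$ when $x$ moves a distance $\xi$. Therefore $|E|\le C\eta$ and, for $|x-y|=\xi\le2\eta$,
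\begin{equation}\label{eqE}
|E(x)-E(y)|\le C\xi\eta+C\int_0^\infty\frac{\sqrt{s\eta}\min\{s,\xi\}}{s^2}ds\le C\sqrt{\xi\eta}.
\end{equation}

\textbf{Step 4: A modulus of continuity.} Let $\tau=48\pi\eta/\nu_0$ and $r(t)=\eta(1-t/\tau)^2$ for $0\le t\le\tau$. Then $r'=-\frac{\nu_0}{24\pi}\sqrt{r/\eta}$. Define
$$
\omega(\xi,t)=\xi-\frac{(\xi-r(t))_+^{3/2}}{3\sqrt\eta}\qquad\text{for }0\le\xi\le4\eta,
$$
and $\omega(\xi,t)=\omega(4\eta,t)$ for larger $\xi$. This function is concave and nondecreasing in $\xi$. It satisfies $\omega(2\eta,t)>\eta$, and $\omega_t=(1-\omega_\xi)r'$ for $\xi<4\eta$. We claim that, for every $\lambda>0$,
\begin{equation}\label{moc}
|\theta(x,t)-\theta(y,t)|<\omega(|x-y|,t)+\lambda(1+t),\qquad0\le t\le\tau .
\end{equation}

The left side is at most $\min\{|x-y|,\eta\}$. So \eqref{moc} holds at $t=0$, and it can fail only where $r(t)<|x-y|<2\eta$. Also, $\theta$ is periodic or tends to zero at infinity, uniformly on $[0,\tau]$. Hence, if \eqref{moc} fails, there is a first time $t>0$ at which equality holds for some $x>y$. By the symmetry $f\mapsto-f$ we may assume $\theta(x)>\theta(y)$. With $\xi=x-y\in(r,2\eta)$ and $p=\omega_\xi(\xi,t)\in[0,1]$, we have
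\begin{equation}\label{touch}
\theta_x(x)=\theta_x(y)=p,\qquad\theta_t(x)-\theta_t(y)\ge(1-p)r'+\lambda .
\end{equation}

We first bound $\mathcal D=\Lambda\theta(x)-\Lambda\theta(y)$ from below. Put
$$
G(s)=\theta(x)-\theta(y)-\theta(x+s)+\theta(y+s).
$$
The non-strict form of \eqref{moc}, at the distances $\xi$ and $2\xi$, gives $G\ge0$ and $G(s)+G(s-\xi)\ge2\omega(\xi)-\omega(2\xi)$. Keeping only $|s|<\xi$ in $\mathcal D=\frac1\pi\int G(s)s^{-2}ds$, we find
\begin{equation}\label{eqD}
\mathcal D\ge\frac{2\omega(\xi)-\omega(2\xi)}{\pi\xi}=\frac{(2\xi-r)^{3/2}-2(\xi-r)^{3/2}}{3\pi\xi\sqrt\eta}\ge\frac1{12\pi}\sqrt{\frac\xi\eta}.
\end{equation}
Here we used $2(\xi-r)^{3/2}\le2^{-1/2}(2\xi-r)^{3/2}$ and $2\xi-r\ge\xi$.

Next, for $0<s\le\xi$, the concavity of $\omega$ gives
$$
\theta(x+s)+\theta(x-s)-2\theta(x)\le\omega(\xi+s)+\omega(\xi-s)-2\omega(\xi)\le0 .
$$
For $s>\xi$ the left side is at most $2\sqrt{s\eta}$. Thus $\Lambda\theta(x)\ge-2\sqrt{\eta/\xi}$. In the same way $\Lambda\theta(y)\le2\sqrt{\eta/\xi}$. Consequently,
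\begin{equation}\label{eqL}
|\Lambda\theta(y)|\le\mathcal D+2\sqrt{\eta/\xi}.
\end{equation}

Let $\nu_1=\nu(\theta(x),p)$ and $\nu_2=\nu(\theta(y),p)$, so that $|\nu_1-\nu_2|\le C\xi$. By \eqref{eqtheta}, $\theta_t(x)-\theta_t(y)=-(1-p^2)\mathcal J$, where
$$
\mathcal J=\nu_1\big(\mathcal D+E(x)-E(y)\big)+(\nu_1-\nu_2)\big(\Lambda\theta(y)+E(y)\big).
$$
From \eqref{eqE}, \eqref{eqL} and then \eqref{eqD},
$$
\mathcal J\ge\nu_0\mathcal D-C\xi\mathcal D-C\sqrt{\xi\eta}\ge(\nu_0-C_3\eta)\mathcal D .
$$
We fix $\eta\le\nu_0/(2C_3)$. Then $\mathcal J\ge\frac{\nu_0}{24\pi}\sqrt{r/\eta}=-r'\ge0$. It follows that $\theta_t(x)-\theta_t(y)\le(1-p)r'$, contrary to \eqref{touch}. This proves \eqref{moc}.

\textbf{Step 5: Conclusion.} Let $\lambda\to0$ in \eqref{moc} at $t=\tau$. For all $x$ and $0<\xi\le4\eta$,
$$
|\theta(x+\xi,\tau)-\theta(x,\tau)|\le\xi-\frac{\xi^{3/2}}{3\sqrt\eta}.
$$
But $\theta(\cdot,\tau)\in C^2$. At the point given by Step 1, the left side is therefore $\xi+O(\xi^2)$. This is a contradiction for small $\xi$. Hence $T^*<\infty$, and Proposition \ref{prop1} gives \eqref{blow}.
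\end{proof}

\appendix
\section{Auxiliary results}
Here $A$ and $B$ are general bounded coefficients. The function $\phi$ is bounded, is $C^1$ in $(x,t)$, and lies in $L^\infty_tC_x^{1+\gamma'}(\RR)$ for some $\gamma'>0$. The first lemma is the usual maximum principle.

\begin{lem}\label{lemmax}
Let $\mathcal L\phi(x)=\text{\rm P.V.}\int(\phi(x)-\phi(x-y))K(y)dy$, with $K$ even and $0\le K\le Cy^{-2}$. Let $A\ge0$ and $c(x,t)\ge\lambda\ge0$. If $|\phi_t+A\mathcal L\phi+B\phi_x+c\phi|\le\Phi(t)$ on $\RR\times[0,T]$, with $\Phi$ continuous, then
$$
\|\phi(t)\|_{L^\infty}\le e^{-\lambda t}\|\phi(0)\|_{L^\infty}+\int_0^te^{-\lambda(t-s)}\Phi(s)ds .
$$
\end{lem}
\begin{proof}
Multiplying by $e^{\lambda t}$, we may take $\lambda=0$. The function $\ell(x)=\log(2+x^2)$ has $\ell'$ and $\mathcal L\ell$ bounded. So, for $C'$ large and every $\mu>0$, the function
$$
\pm\phi-\|\phi(0)\|_{L^\infty}-\int_0^t\Phi-\mu(\ell(x)+C't)
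$$
cannot attain a positive maximum. Let $\mu\to0$.
\end{proof}

The H\"older estimate for bounded drifts goes back to Silvestre \cite{S}. We need a local version with a right side, which is a special case of a theorem of Schwab and Silvestre.

\begin{lem}[{\cite[Theorem 1.1]{SS}}]\label{lemSS}
Let $Q_R=(-R,R)\times(-R,0]$. Suppose that $\phi_t+A\Lambda\phi+B\phi_x=F$, $0<\epsilon\le A\le1$ and $|B|\le M$ in $Q_1$. There are $\gamma,C>0$, depending only on $\epsilon$ and $M$, such that
$$
\|\phi\|_{C^\gamma(Q_{1/2})}\le C\left(\|\phi\|_{L^\infty(\RR\times[-1,0])}+\|F\|_{L^\infty(Q_1)}\right).
$$
\end{lem}

Schauder estimates like the next one are well known. We include a short proof based on the frequency localized maximum principle of Wang and Zhang \cite{WZ}.

\begin{lem}\label{lemSch}
Let $k\ge0$, $0<\gamma<1$ and $A\ge\epsilon>0$. Let $A,B,F$ have $C^{k+\gamma}(\RR)$ norm at most $M$ for $0\le t\le T$. If $\phi\in L^\infty_tC^{1+\gamma}_x$ solves $\phi_t+A\Lambda\phi+B\phi_x=F$ with $\phi(0)=0$, then
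$$
\sup_{0\le t\le T}\|\phi(t)\|_{C^{k+1+\gamma}}\le C(k,\gamma,\epsilon,M,T).
$$
\end{lem}
\begin{proof}
Let $k=0$. Lemma \ref{lemmax} gives $|\phi|\le MT$. For $j\ge0$, let $\phi_j=\Delta_j\phi$ be the Littlewood--Paley block with frequencies $2^{j-1}\le|\xi|\le2^{j+1}$. Then
$$
\pat\phi_j+A\Lambda\phi_j+B\pax\phi_j=\Delta_jF+[A,\Delta_j]\Lambda\phi+[B,\Delta_j]\phi_x .
$$
The right side is bounded by $C2^{-j\gamma}X$, where $X=1+\sup_t\|\phi\|_{C^{1+\gamma/2}}$.

Let $\psi$ be a real, even Schwartz function with $\int\psi=1$ and $\hat\psi$ supported in $|\xi|<1/2$. The convolution of $\phi_j$ with $\psi(2^j\cdot)$ vanishes. So $\Lambda\phi_j=c2^j\phi_j+\mathcal L_j\phi_j$, where $\mathcal L_j$ has the kernel $(\pi y^2)^{-1}-c4^j\psi(2^jy)$. For a small $c>0$, independent of $j$, this kernel is nonnegative. Lemma \ref{lemmax} with $\lambda=c\epsilon2^j$ gives $|\phi_j|\le C2^{-j(1+\gamma)}X$. Hence $\sup_t\|\phi\|_{C^{1+\gamma}}\le CX$, and interpolation concludes this case.

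For $k\ge1$ we use induction. The case $k-1$ bounds $\phi$ in $C^{k+\gamma}$. The spatial difference quotients of $\phi$ then solve the same equation, with right sides uniformly bounded in $C^{k-1+\gamma}$. Apply the case $k-1$ to them.
\end{proof}

\end{document}
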